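# Fermions in 2D Optical Lattices: The Third Law and Limits on Adiabatic Cooling at Every Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy needed for magnetism or superfluidity in two-dimensional Hubbard models, and the weakness of adiabatic cooling there, are known from simulations over a limited range of temperatures. We prove bounds that hold at every coupling, in the thermodynamic limit and down to $T=0$. The half-filled repulsive model has no residual entropy. Its isentropes therefore stay away from $T=0$, and no fixed reduction of the entropy gives antiferromagnetic correlations of unlimited range. For the attractive model on any lattice of bandwidth $W$, the entropy per site obeys $\int s\,d\mu\le 17\,T\ln^2(13+W/T)$ for all $U$, which is optimal up to the logarithms and the constant. In a 2D harmonic trap, switching on an attraction can thus cool a degenerate gas by at most a squared logarithm.

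---

Optical lattice experiments have entered the antiferromagnetic (AF) regime of the two-dimensional (2D) Hubbard model [1]. The atoms are isolated, so an experiment controls the entropy, and the temperature follows from the function $s(T)$. In one dimension this function can be computed by the Bethe ansatz. In infinite dimensions the paramagnetic Mott insulator of dynamical mean field theory (DMFT) keeps an entropy $\ln 2$ per site at $T=0$ [2]. Such a reservoir of spin entropy underlies the proposal of Werner *et al.* [3] to cool by increasing the interaction.

Paiva, Scalettar, Randeria and Trivedi [4] studied the 2D problem by quantum Monte Carlo (QMC) on $10\times10$ lattices. They found that AF correlations and superfluidity need an entropy at least three times smaller than $\ln2$, and that interaction ramps give little cooling. Other calculations have mapped the entropy of uniform, trapped and doped systems [5–7]. None of them controls the limit $T\to0$.

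Exact results have not controlled this limit either. Lieb's uniqueness theorem [8] concerns finite lattices, which is not enough to exclude a residual entropy per site [9]. The recent fermionic Lee–Yang theorem [10] gives a spectral gap only in a symmetry-breaking field. The Mott gap at large $U$ [11] and the absence of superconductivity at half filling [12] do not constrain the spin entropy. To our knowledge, even $s\to0$ has not been proved for the square lattice at any $U\neq0$.

We establish four results for the two models of Ref. [4]:

1. The entropy is bounded in terms of the ground-state equation of state, Eqs. (3) and (9).
2. The half-filled repulsive model obeys the third law for every $U$ (Theorem 1).
3. The entropy of the attractive model, integrated over the chemical potential, exceeds that of the ideal gas by at most a squared logarithm (Theorem 2).
4. These theorems limit adiabatic cooling. They also show that the entropy reduction needed for AF correlations grows without bound with their range.

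We consider $V$ sites with the Hamiltonian

$$
H=\sum_{x,y,\sigma}t_{xy}c^\dagger_{x\sigma}c_{y\sigma}+U\sum_x\big(n_{x\uparrow}-\tfrac12\big)\big(n_{x\downarrow}-\tfrac12\big)-\mu N. \tag{1}
$$

Here $N$ is the particle number, and $t_{xy}$ is a real symmetric matrix whose spectrum lies in an interval of length $W$. On the square lattice, $t_{xy}=-t$ for neighbors and $W=8t$. We set $k_B=1$ and $\beta=1/T$.

On the square lattice, the map $c_{x\downarrow}\to(-1)^xc^\dagger_{x\downarrow}$ turns the half-filled repulsive model into the attractive model at $\mu=0$. A Zeeman field becomes $\mu$, and the magnetization becomes $\rho-1$, where $\rho$ is the density. **All proofs therefore take $U\le0$.**

Let $E_0(\mu)$ be the ground-state energy and $\rho_0=-E_0'/V$ the ground-state density, which rises monotonically from 0 to 2. Define

$$
r(T,\mu)=V^{-1}\ln \mathrm{Tr}\,e^{-\beta(H-E_0)}\ge0 .
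$$

This quantity is nondecreasing in $T$. The pressure $p(T)=p(0)+Tr(T)$ is convex in $T$ with slope $s$, so

$$
s(T,\mu)\le\frac{p(2T)-p(T)}{T}\le 2r(2T,\mu). \tag{2}
$$

We use the pair operators $\Delta_x=c_{x\downarrow}c_{x\uparrow}$. Following Lieb [8], we represent a state by a matrix $\Psi$ on the Fock space of spinless fermions. Phases can be chosen so that

$$
H\Psi=K\Psi+\Psi K-\lambda\sum_xu_x\Psi u_x,\qquad \Delta_x^\dagger\Psi=c_x^\dagger\Psi c_x ,
$$

where $K=\sum_{x,y}(t_{xy}-\mu\delta_{xy})c_x^\dagger c_y$, $u_x=1-2n_x$ and $\lambda=|U|/4$. Replacing a Hermitian $\Psi$ by $|\Psi|$ does not raise its energy. Hence there is a normalized ground state $\Psi_0\ge0$.

**An entropy inequality for both models:** The following bound is our main tool.

**Proposition 1.** *Let $U\le0$ and $\epsilon>0$. Let $w(\mu)\ge0$ be continuous, piecewise linear and compactly supported, and let $\|w''\|$ be the sum of its absolute slope changes. Then*

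$$
\int w\,r\,d\mu\le4\epsilon\int w\,d\mu+\ln^2\!\Big(1+\frac2\epsilon\Big)\Big[T\int w\,d\rho_0+T^2\|w''\|\ln4\Big]. \tag{3}
$$

No constant depends on $V$, so (3) also holds in the thermodynamic limit.

The proof pins the system to a product state at two imaginary times. The interaction between the two pins bounds $r$. A Lee–Yang property then bounds that interaction by the fluctuations of $N$.

<u>Zeros of the partition function</u>: We need a Lee–Yang theorem with independent sources for pair creation and annihilation. It is a variant of Refs. [10,13], and we derive it by the method of Lieb and Sokal [14].

**Lemma 1.** *Let $Z$ be the trace of a finite product of factors of three kinds:*

- *exponentials of real, spin-independent one-body operators;*
- *operators $1+\kappa\Delta_x^\dagger\Delta_x$ with $\kappa\ge0$;*
- *sources $e^{\alpha\Delta_x^\dagger}$ and $e^{\alpha'\Delta_x}$, each with its own variable.*

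*Fix a real $\theta$. Unless $Z$ is the zero polynomial, it is nonzero whenever all $\mathrm{Re}(e^{-i\theta}\alpha)>0$ and all $\mathrm{Re}(e^{i\theta}\alpha')>0$.*

*Proof.* Conjugation by $e^{-i\theta N/2}$ reduces the claim to $\theta=0$. Suppose first that there are no factors of the second kind. Insert extra sources so that the product consists of blocks

$$
e^{\sum_x\alpha_x\Delta_x^\dagger}\,\Gamma\,e^{\sum_x\alpha_x'\Delta_x},
$$

where $\Gamma$ is of the first kind, possibly the identity. The coherent-state integral for the trace is Gaussian and gives

$$
Z=\det\begin{pmatrix}\alpha&-\mathcal D\\ \mathcal D^{\mathsf T}&\alpha'\end{pmatrix}.
$$

Here $\mathcal D$ is the real space-time fermion matrix of one spin species, and $\alpha,\alpha'$ are diagonal. The Hermitian part of the block matrix is positive definite, so $Z\ne0$.

A factor of the second kind is produced by applying $1+\kappa\,\partial_{\alpha_x}\partial_{\alpha_x'}$ to a block with $\Gamma=1$. The polynomial $q(z)=Z(\alpha_x+z,\alpha_x'+z)$ has degree at most two, with quadratic coefficient $E=\partial_{\alpha_x}\partial_{\alpha'_x}Z$. If $E\neq0$, both roots have negative real part, so their product $Z/E$ is not in $(-\infty,0]$. Whether or not $E$ vanishes, $Z+\kappa E\ne0$.

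Repeat this step for every such factor. Finally, send the extra sources to zero and apply Hurwitz's theorem. ∎

For $U\le0$, the Trotter approximants of $e^{-\tau H}$ are products of the first two kinds, up to positive constants. By Hurwitz's theorem, the absence of zeros passes to any Trotter limit that does not vanish identically.

<u>Two pinned times</u>: Put $D=\sum_x\Delta_x$, $X=D+D^\dagger$ and $\mathcal T=e^{-\beta H/2}$. The largest eigenvalue of $X$ is $\|X\|=V$, with the unique eigenvector

$$
|+\rangle=\prod_x2^{-1/2}(1+\Delta_x^\dagger)|0\rangle .
$$

For $g_1,g_2\ge0$ define

$$
F(g_1,g_2)=\ln\mathrm{Tr}\,[G_1\mathcal TG_2\mathcal T],\qquad G_i=e^{g_i(X-V)} .
$$

Each $G_i$ decreases from $1$ to $|+\rangle\langle+|$ as $g_i$ runs from $0$ to $\infty$. Hence

$$
\langle+|\mathcal T|+\rangle^2\le e^F\le4^Ve^{-\beta E_0}.
$$

The matrix representing $|+\rangle$ is $2^{-V/2}$ times the identity. Since $\Psi_0\ge0$, we have $\langle+|\Psi_0\rangle=2^{-V/2}\mathrm{Tr}\,\Psi_0\ge2^{-V/2}$. Therefore

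$$
|F+\beta E_0|\le V\ln4 . \tag{4}
$$

The operator inequality $\mathcal T^2\le e^{-\beta E_0/2}\mathcal T$ gives

$$
F(0,0)+F(\infty,\infty)-F(0,\infty)-F(\infty,0)=\ln\frac{\mathrm{Tr}\,\mathcal T^2\;\langle+|\mathcal T|+\rangle^2}{\langle+|\mathcal T^2|+\rangle^2}\ge Vr. \tag{5}
$$

<u>A differential inequality</u>: The left side of (5) is the integral of $\partial_{g_1}\partial_{g_2}F$, which we now bound.

**Lemma 2.** *For $g_1,g_2>0$,*

$$
\frac{\partial^2F}{\partial g_1\partial g_2}\le\frac{T^2}{\sinh g_1\sinh g_2}\,\frac{\partial^2F}{\partial\mu^2}. \tag{6}
$$

*Proof.* Let $A_i$ denote the insertion $G_i\to G_i^{1/2}AG_i^{1/2}$ in the trace. Let $N_{\rm I}$ and $N_{\rm II}$ denote insertions of $N$ in the two factors $\mathcal T$. Brackets are normalized by $e^F$, and a semicolon marks a connected correlation.

Insert $e^{\alpha_1D^\dagger}$ in the first pin and $e^{\alpha_2D^\dagger}$ in the second. The trace becomes a real polynomial $f(\alpha_1,\alpha_2)$ with $f(0,0)>0$.

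This polynomial has no zeros when both $\mathrm{Im}\,\alpha_i>0$. Indeed, all other sources in its Trotter approximants are positive, so Lemma 1 applies with $\theta$ just below $\pi/2$.

Factoring $f$ in $\alpha_1$ now shows that $\mathrm{Im}\,\partial_{\alpha_1}\ln f\le0$ in that domain. Let $\alpha_1\to0$ and expand to first order in $\alpha_2$. The result is $\partial_{\alpha_1}\partial_{\alpha_2}\ln f(0,0)\le0$, the Rayleigh inequality for stable polynomials [15]. The same argument applies to $D$, so

$$
\langle D^\dagger_1;D_2^\dagger\rangle\le0,\qquad\langle D_1;D_2\rangle\le0 .
$$

With $J=D^\dagger-D$, it follows that

$$
\partial_{g_1}\partial_{g_2}F=\langle X_1;X_2\rangle=-\langle J_1;J_2\rangle+2\langle D_1^\dagger;D_2^\dagger\rangle+2\langle D_1;D_2\rangle\le-\langle J_1;J_2\rangle. \tag{7}
$$

On the empty and doubly occupied states of a site, $\Delta_x+\Delta_x^\dagger$ and $n_{x\uparrow}+n_{x\downarrow}-1$ are Pauli matrices. Both vanish on the singly occupied states. This gives

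$$
[N,G_i]=2\sinh g_i\;G_i^{1/2}JG_i^{1/2}.
$$

The commutator at one pin inserts $N_{\rm II}-N_{\rm I}$, and at the other it inserts $N_{\rm I}-N_{\rm II}$. Thus

$$
-4\sinh g_1\sinh g_2\,\langle J_1;J_2\rangle=\langle N_{\rm I}-N_{\rm II};N_{\rm I}-N_{\rm II}\rangle=4T^2\partial_\mu^2F-4\langle N_{\rm I};N_{\rm II}\rangle. \tag{8}
$$

All factors are real symmetric matrices, so $N_{\rm I}$ and $N_{\rm II}$ have the same real mean $\bar N$. With the Hermitian operator $B=(N-\bar N)\mathcal T$,

$$
\langle N_{\rm I};N_{\rm II}\rangle=e^{-F}\,\mathrm{Tr}[G_1BG_2B]\ge0 .
$$

Equations (7) and (8) then give (6). ∎

*Proof of Proposition 1.* Replace the arguments $0$ by $\epsilon$ on the left of (5). The factors $e^{-g_iV}$ cancel in this combination and $\|X\|=V$, so the change is at most $4\epsilon V$.

Next, integrate by parts twice in $\mu$ and use (4). For all $g_1,g_2$,

$$
\int w\,\partial_\mu^2F\,d\mu\le\beta V\int w\,d\rho_0+V\|w''\|\ln4 .
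$$

Multiply (6) by $w$, integrate over $\mu$ and over $g_i\in[\epsilon,g]$, and let $g\to\infty$. Since

$$
\int_\epsilon^\infty \frac{dg}{\sinh g}=\ln\coth\frac\epsilon2\le\ln\Big(1+\frac2\epsilon\Big),
$$

we obtain (3). ∎

<u>Entropy at fixed chemical potential</u>: Let $\delta(b)$ be the increase of $\rho_0$ across $[\mu-b,\mu+b]$. Take for $w$ the normalized tent function on this interval, so that $w\le1/b$ and $\|w''\|=4/b^2$.

By convexity in $\mu$, $p(T,\mu)$ is at most its $w$-average. The $w$-average of $p(0,\cdot)$ exceeds $p(0,\mu)$ by at most $b\,\delta(b)/6$. Choosing $b=kT$ and $\epsilon=k^{-2}$ in (3) therefore gives

$$
r(T,\mu)\le\frac{k\,\delta(kT)}6+\frac4{k^2}+\ln^2(1+2k^2)\Big[\frac{\delta(kT)}k+\frac6{k^2}\Big].
$$

By (2), there is a universal constant $C$ such that for every $k\ge1$

$$
s(T,\mu)\le2r(2T,\mu)\le C\big[k\,\delta(2kT)+k^{-2}\ln^2(2k)\big]. \tag{9}
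$$

Take $V\to\infty$, then $T\to0$, then $k\to\infty$. We conclude that *the residual entropy vanishes wherever $\rho_0$ is continuous.*

**The half-filled repulsive model:** We now work on the infinite square lattice at $\mu=0$.

**Theorem 1.** *For every finite $U_0$, the entropy per site of the half-filled model satisfies*

$$
\lim_{T\to0}\ \sup_{0\le U\le U_0}s(T)=0 .
$$

By (9), we must show that $\rho_0$ has no jump at $\mu=0$. In repulsive language, an infinitesimal uniform field must produce no magnetization. Lieb's singlet theorem does not imply this, because a polarized state could lie $o(V)$ above the ground state.

We take $\lambda>0$. Let $\mathcal G$ be the set of infinite-volume states that are invariant under the sublattice-preserving translations and minimize the energy per site.

<u>Sign of the ground-state correlations</u>: We first extend Lieb's sign rule to every state in $\mathcal G$. The block-matrix construction below, with an induction on distance, was used by Fauseweh [12] for states whose *total* excess energy tends to zero. Here only the excess energy *per site* vanishes, so we need trial states that are modified at a positive density of sites.

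**Lemma 3.** *For every $\omega\in\mathcal G$ and all $x,y$, $\mathrm{Re}\,\omega(\Delta_x^\dagger\Delta_y)\ge0$.*

*Proof.* Restrict $\omega$ to an $L\times L$ box with $L=j!$, and close the box into a torus. The resulting density matrix $\sum_ip_i|\Psi_i\rangle\langle\Psi_i|$ has energy $E_0+o(V)$.

Set $\Psi=\bigoplus_i\sqrt{p_i}\,\Psi_i$. The operator $H$ acts on each block of a block matrix separately, so every normalized block matrix has energy $\mathcal E\ge E_0$. Split the following Hermitian matrix into its positive and negative parts:

$$
Y=\frac1{\sqrt2}\begin{pmatrix}0&\Psi\\ \Psi^\dagger&0\end{pmatrix}=\frac{P-Q}{\sqrt2},\qquad P,Q\ge0,\quad PQ=0 .
$$

With $\sigma=\mathrm{diag}(1,-1)$, we have $Q=\sigma P\sigma$ and $\mathrm{Tr}P^2=\mathrm{Tr}\,Q^2=1$. For spinless-fermion operators $A,B$,

$$
\mathrm{Tr}(YAYB^\dagger)=\mathrm{Tr}(PAPB^\dagger)-\mathrm{Tr}(QAPB^\dagger). \tag{10}
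$$

In particular $\mathcal E(P)\le\mathcal E(Y)=E_0+o(V)$.

For local number-conserving $A,B$, let $d(A,B)$ be the large-$L$ limit of $\mathrm{Tr}(QA_zPB_z^\dagger)$, averaged over sublattice-preserving translations $z$. We pass to a subsequence on which all these limits exist.

The form $d$ is positive semidefinite. Its null space $\mathcal N$ contains $1$, because $PQ=0$. It is closed under adjoints, because $Q=\sigma P\sigma$. We prove two further closure properties.

*(i) If $A\in\mathcal N$, then $Au_y$ and $u_yA$ belong to $\mathcal N$.*

Normalize so that $\|A\|\le1$, and let $R$ be the support of $A$ together with $y$. Let $z$ run over a coset of $n\mathbb Z^2$, with $n$ even and so large that no bond touches two of the sets $R+z$. For small $\epsilon>0$, define the commuting quantum channels

$$
\Phi_z(\varrho)=C_z\varrho\,C_z+\epsilon^2\sigma A_z^\dagger\varrho A_z\sigma,\qquad C_z=(1-\epsilon^2A_zA_z^\dagger)^{1/2}.
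$$

Our trial state is $P'=\big[(\prod_z\Phi_z)(P^2)\big]^{1/2}$. Its kinetic energy $2\,\mathrm{Tr}KP'^2$ differs from that of $P$ by $O(\epsilon^2)$ for each $z$.

The interaction energy of a state $\sqrt\varrho$ is $-\lambda\sum_xf_x(\varrho)$, where

$$
f_x(\varrho)=\mathrm{Tr}\sqrt\varrho\,\sqrt{u_x\varrho u_x}.
$$

The quantity $\mathrm{Tr}\sqrt{\varrho_1}\sqrt{\varrho_2}$ cannot decrease when a channel is applied to both arguments [16]. So a channel whose Kraus operators commute with $u_x$ cannot lower $f_x$. It follows that $f_x(P'^2)\ge f_x(\Phi_z(P^2))$ for $x\in R+z$, and that $f_x(P'^2)\ge f_x(P^2)$ outside these sets.

Put $P_z=C_zPC_z$, $B_z=A_z^\dagger QA_z$ and $d_z=\mathrm{Tr}\,PB_z$. Since $C_z$ and $A_z$ are contractions, $\Phi_z(P^2)\ge P_z^2+\epsilon^2B_z^2$. The square root is operator monotone, so

$$
\sqrt{\Phi_z(P^2)}\ge S_z\equiv(P_z^2+\epsilon^2B_z^2)^{1/2}.
$$

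In Schatten norms, $\|P_z-P\|_2\le2\epsilon^2$. Hölder's inequality gives

$$
\|PB_z\|_1\le\|P^{1/2}\|_4\,\|P^{1/2}A_z^\dagger Q^{1/2}\|_2\,\|Q^{1/2}\|_4=\sqrt{d_z}.
$$

The Powers–Størmer inequality [17] states that $\|S-S'\|_2^2\le\|S^2-S'^2\|_1$ for $S,S'\ge0$. Taking $S'=P_z+\epsilon B_z$, we find

$$
\|S_z-P-\epsilon B_z\|_2=O(\epsilon^{3/2}+d_z^{1/4}).
$$

For $x\in R+z$ we conclude that

$$
f_x(P'^2)\ge\mathrm{Tr}(S_zu_xS_zu_x)\ge f_x(P^2)+2\epsilon\,\mathrm{Tr}(B_zu_xPu_x)-O(\epsilon^{3/2}+d_z^{1/4}).
$$

The terms linear in $\epsilon$ are nonnegative, and we keep only the one with $x=y+z$. Now use $\mathcal E(P')\ge E_0=\mathcal E(P)-o(V)$, average over the cosets, and let $L\to\infty$. The average of $d_z$ tends to $d(A,A)=0$, and therefore

$$
2\lambda\epsilon\,d(Au_y,Au_y)\le O(\epsilon^{3/2}).
$$

Letting $\epsilon\to0$ gives $Au_y\in\mathcal N$. Applying this to $A^\dagger$ and taking the adjoint gives $u_yA\in\mathcal N$.

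*(ii) If $A\in\mathcal N$, then $[K,A]\in\mathcal N$.*

In a state of energy $E_0+o(V)$, the translation average of $\langle[H,\Lambda]\rangle$ tends to zero for every local observable $\Lambda$. Otherwise the unitaries $e^{\pm i\epsilon\Lambda_z}$, applied on a sparse coset, would lower the energy by order $V$. By linearity the same holds for non-Hermitian $\Lambda$.

Apply this to the states $Y$ and $P$ and to the map $\Lambda:\Psi\mapsto A\Psi B^\dagger$. Subtracting the two results as in (10), we obtain

$$
d([K,A],B)+d(A,[K,B])=\lambda\sum_x\big[d(u_xA,u_xB)-d(Au_x,Bu_x)\big].
$$

The sum runs over the supports of $A$ and $B$. By (i) and the Cauchy–Schwarz inequality, every term except the first vanishes. The choice $B=[K,A]$ proves (ii).

To finish, note that $c_y^\dagger c_y\in\mathcal N$ by (i). Suppose that $c_x^\dagger c_y\in\mathcal N$, and let $x'\ne y$ be a neighbor of $x$. Then $[K,c_x^\dagger c_y]$ belongs to $\mathcal N$ and contains the term $-t\,c_{x'}^\dagger c_y$.

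This is the only term with eigenvalue $+1$ under $[n_{x'},\cdot\,]$ and $-1$ under $[n_y,\cdot\,]$. Both maps preserve $\mathcal N$, so $c_{x'}^\dagger c_y\in\mathcal N$. By induction, every $A=c_x^\dagger c_y$ belongs to $\mathcal N$.

For this $A$ and $B=A$, the left side of (10) averages to $\mathrm{Re}\,\omega(\Delta_x^\dagger\Delta_y)$. The first term on the right is nonnegative, and the second averages to zero. ∎

<u>Absence of magnetization</u>: At $\mu=0$, $H$ is invariant under global rotations of the pseudospin [18],

$$
\eta_x^+=(-1)^x\Delta_x^\dagger,\qquad \eta^3_x=\tfrac12(n_{x\uparrow}+n_{x\downarrow}-1).
$$

This is the ordinary spin of the repulsive model. For $\omega\in\mathcal G$, let $\mathbf a$ and $\mathbf b$ be its mean values on the even and odd sublattices.

If $\omega$ is ergodic, averaging Lemma 3 over the sites $y$ of the opposite sublattice gives $a^1b^1+a^2b^2\le0$. The same holds after any rotation, so $\mathbf a$ and $\mathbf b$ are antiparallel, or one of them is zero. Otherwise their projections on a suitable plane through their bisector would have a positive scalar product.

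Let $X_e$ and $X_o$ be the parts of $X$ on the two sublattices. Add to $H$ the perturbation

$$
-\epsilon\,[\,v(N-V)+h_eX_e+h_oX_o\,],\qquad v>0 .
$$

The invariant states form a compact set. The ground-state energy per site therefore falls by $\epsilon\varphi+o(\epsilon)$, where

$$
\varphi(h_e,h_o)=\max_{\omega\in\mathcal G}\big[v(a^3+b^3)+h_ea^1-h_ob^1\big]. \tag{11}
$$

Since $\mathcal G$ is a face of that set, the maximum is attained at an ergodic state.

The function $\varphi$ is analytic for $\mathrm{Re}\,h_e,\mathrm{Re}\,h_o>0$. To see this, note that the perturbed partition function $Z_\epsilon$ has no zeros there, by Lemma 1. The functions $(\epsilon\beta V)^{-1}\ln(Z_\epsilon/Z_0)$ are thus analytic. Their real parts are at most $v+|h_e|+|h_o|$, and they are bounded at each real point.

They consequently form a normal family. Vitali's theorem shows that the limit $V\to\infty$, $\beta\to\infty$, $\epsilon\to0$, which is $\varphi$, is analytic.

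Translation by one site shows that $\varphi$ is symmetric in its arguments. At $h_e=h_o=h>0$, every maximizer of (11) therefore satisfies

$$
a^1=\partial_{h_e}\varphi=\partial_{h_o}\varphi=-b^1 .
$$

Take an ergodic maximizer. Either $a^1=b^1=0$, or antiparallel alignment forces $\mathbf b=-\mathbf a$ and hence $a^3+b^3=0$. With $M=\max_{\mathcal G}(a^3+b^3)$ and $M_s=\max_{\mathcal G}(a^1-b^1)$, this gives

$$
\varphi(h,h)=\max(vM,\;hM_s). \tag{12}
$$

The two alternatives supply the upper bound in (12). For the lower bound, take a maximizer of either term and rotate it about the corresponding axis to make the other term nonnegative.

Antiparallel alignment also gives $|\mathbf a-\mathbf b|\ge|\mathbf a+\mathbf b|$, so $M_s\ge M\ge0$. If $M>0$, then (12) has a kink at $h=vM/M_s>0$, contradicting analyticity. Hence $M=0$.

*Proof of Theorem 1.* By (11) at zero pair field, $\rho_0(0^+)-1=M=0$. Particle-hole symmetry gives $\rho_0(0^-)=1$. Thus $\rho_0$ is continuous at $\mu=0$, as it also is for $U=0$. By (9), $r\to0$ as $T\to0$ for every $U$.

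The function $r$ is continuous in $U$ and monotone in $T$. Dini's theorem makes the convergence uniform on $[0,U_0]$, and (2) transfers it to $s$. ∎

The proof applies unchanged to the hypercubic lattice in any finite dimension. The residual $\ln2$ of paramagnetic DMFT therefore occurs in no finite dimension.

<u>Cooling and spin correlations</u>: By Theorem 1, for each $s_0>0$ and $U_0$ there is a $\tau>0$ such that $s\ge s_0$ and $0\le U\le U_0$ imply $T\ge\tau$. At fixed $t$, no interaction ramp in this range can take an isentrope below $\tau$.

Koma and Tasaki [19] proved that in 2D the spin correlations decay at least as a power of the distance, uniformly in $U$ and in $T\ge\tau$. Combined with Theorem 1, this shows that AF correlations of a given strength at distance $R$ require

$$
s\le s_*(R),\qquad\text{with } s_*(R)\to0\ \text{ as }R\to\infty ,
$$

uniformly for $U\le U_0$. The factor of three in Ref. [4] refers to short-range correlations. As the range grows, the required factor diverges.

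**The attractive model at general filling:** Averaging over $\mu$ removes all dependence on the equation of state, because $\int d\rho_0=2$.

**Theorem 2.** *For every lattice of bandwidth $W$, every $U\le0$ and every $T>0$,*

$$
\int_{-\infty}^{\infty}s(T,\mu)\,d\mu\le17\,T\ln^2\!\Big(13+\frac WT\Big). \tag{13}
$$

The left side equals $2\pi^2T/3$ for the ideal gas and $\pi^2T/6$ at $U=-\infty$. The power of $T$ is therefore optimal for a bound that is uniform in $U$.

*Proof.* Up to a constant, the interaction is $\frac{|U|}2\sum_x(n_{x\uparrow}-n_{x\downarrow})^2$. This is nonnegative and vanishes on the empty and full lattices.

Suppose $\mu$ lies a distance $b$ outside the band interval. Then $E_0$ has its free value, while the partition function is at most the free one. So $r\le2\ln(1+e^{-b/T})$, and the two tails contribute at most $\pi^2T/3$ to $\int r\,d\mu$.

For the band itself, use (3) with $w=1$ on the band interval, falling linearly to zero over a distance $6T$ on each side. Then

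$$
\int w\,d\mu=W+6T,\qquad\int w\,d\rho_0\le2,\qquad T^2\|w''\|\ln4=\tfrac23T\ln4<T .
$$

The choice $\epsilon=T/(W+6T)$ gives

$$
\int r\,d\mu\le T\Big[4+\frac{\pi^2}3+3\ln^2\!\Big(13+\frac{2W}T\Big)\Big].
$$

By (2), $\int s\,d\mu\le T[30+12\ln^2(13+W/T)]$. Since $\ln^213>6$, this implies (13). ∎

<u>Entropy of the uniform gas</u>: Apply (13) at $T_n=2^{-n}W$. The sum $\sum_n s(T_n,\mu)/(n^4T_n)$ is then integrable in $\mu$, and hence finite almost everywhere. Because $s$ is monotone in $T$, in the thermodynamic limit

$$
s(T,\mu)=O\big(T\ln^4(W/T)\big)\quad\text{for almost every }\mu .
$$

A monotone function has at most countably many jumps. By (9), the third law therefore holds at all but at most countably many $\mu$. These statements and (13) also hold for the half-filled repulsive model, with $\mu$ read as the Zeeman field.

<u>Cooling in a trap</u>: In a 2D potential $\gamma|x|^2$, equal areas cover equal intervals of the local chemical potential. In the local density approximation the total entropy is thus

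$$
S=\frac\pi\gamma\int_{-\infty}^{\mu_c}s\,d\mu\le\frac{17\pi}\gamma\,T\ln^2\!\Big(13+\frac WT\Big), \tag{14}
$$

where $\mu_c$ is the chemical potential at the center. Evaluated at the superfluid transition temperature, (14) bounds the entropy of any superfluid cloud.

A degenerate ideal gas with central density $\rho_c$ and temperature $T_i$ has $S=\pi^3\rho_cT_i/(3\gamma)$ to leading order in $T_i$. Any isentropic ramp that ends at $U\le0$ in the same trap therefore ends at a temperature $T_f$ with

$$
T_f\ln^2\!\Big(13+\frac W{T_f}\Big)\ge\frac{\pi^2}{51}\,\rho_cT_i\,[1+o(1)] .
$$

Hence $T_i/T_f=O\big(\ln^2(W/T_i)\big)$ at fixed $\rho_c$, uniformly across the BCS to BEC crossover.

**Conclusions:** In both models the low-temperature entropy is controlled by the response of one conserved quantity: the magnetization for repulsion, and the density for attraction. This gives the third law for the half-filled model at every $U$, and a nearly linear entropy bound for the trapped attractive gas. The limits on cooling seen numerically in Ref. [4] thus have rigorous counterparts at all temperatures and system sizes.

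The results have three limitations:

- The constant in (13) is large, so QMC remains more accurate at the temperatures it can reach.
- Theorem 1 gives no rate. If the ground-state spin susceptibility is bounded, (9) gives $s=O(\sqrt T\ln^2T)$, but we have not proved such a bound.
- Away from half filling we have not excluded the countable set of possible density jumps.

### References

[1] A. Mazurenko *et al.*, Nature **545**, 462 (2017); M. Xu *et al.*, Nature **642**, 909 (2025).

[2] A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[3] F. Werner, O. Parcollet, A. Georges and S. R. Hassan, Phys. Rev. Lett. **95**, 056401 (2005).

[4] T. Paiva, R. Scalettar, M. Randeria and N. Trivedi, Phys. Rev. Lett. **104**, 066406 (2010); arXiv:0906.2141.

[5] A.-M. Daré, L. Raymond, G. Albinet and A.-M. S. Tremblay, Phys. Rev. B **76**, 064402 (2007).

[6] E. Khatami and M. Rigol, Phys. Rev. A **84**, 053611 (2011).

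[7] Y.-F. Song, Y. Deng and Y.-Y. He, arXiv:2603.18998.

[8] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[9] M. Aizenman and E. H. Lieb, J. Stat. Phys. **24**, 279 (1981).

[10] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, arXiv:2609.23942.

[11] T. Grover, arXiv:2612.19847.

[12] B. Fauseweh, arXiv:2612.34872.

[13] C. Rayudu, J. Takahashi, O. Parekh and A. Zhao, arXiv:2611.10039.

[14] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[15] P. Brändén, Adv. Math. **216**, 302 (2007); J. Borcea, P. Brändén and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).

[16] E. H. Lieb, Adv. Math. **11**, 267 (1973); D. Petz, Rep. Math. Phys. **23**, 57 (1986).

[17] R. T. Powers and E. Størmer, Commun. Math. Phys. **16**, 1 (1970).

[18] C. N. Yang and S. C. Zhang, Mod. Phys. Lett. B **4**, 759 (1990).

[19] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).
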